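# Maximally degenerate Laplacians with a Killing field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth Zoll metric on $S^n$, $3\le n\le 6$, whose Laplace eigenvalues have the multiplicities of the round sphere is round, provided it has a nonzero Killing field. In every odd dimension such a metric is isospectral to the round one.

## 1. Introduction

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$, with Laplacian $\Delta\ge0$. Denote by $0=\lambda_0<\lambda_1<\dots$ the *distinct* eigenvalues of $\Delta$ and by $E_k$ the complex eigenspaces. On the unit sphere $\lambda_k=k(k+n-1)$, and the dimension of $E_k$ is

$$
m_k=\frac{(2k+n-1)\,(k+n-2)!}{k!\,(n-1)!}.
$$

Yau [Ya] asked whether the multiplicities alone, with no knowledge of the eigenvalues, characterize the round metric on $S^2$. The question makes sense in all dimensions, and it was taken up in that generality by Zelditch [Ze]. He showed that maximal degeneracy of the spectrum forces the metric to be Zoll: after scaling, all geodesics are closed, of least period $2\pi$. We build this into the definition, and call a metric on $S^n$ *maximally degenerate* if it is Zoll with period $2\pi$ and $\dim E_k=m_k$ for all $k$.

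The Zoll condition by itself is far from rigid, even in the presence of symmetries. Every $S^n$ carries an infinite dimensional family of rotationally symmetric Zoll metrics ([Be, Ch. 4]). On $S^2$, a maximally degenerate metric of revolution is round, by work of Engman [En] and Zelditch [Ze]. In that case separation of variables leads to ordinary differential equations. In higher dimensions a single Killing field gives no such reduction.

If the eigenvalues are prescribed as well, more is known. By Berger's and Tanno's calculations with heat invariants ([BGM], [Ta]), a manifold isospectral to $S^n$ is round when $n\le6$. The difficulty is therefore to recover the eigenvalues from their multiplicities. Our main result does this for metrics with a continuous symmetry.

**Theorem 1.1.** *Let $g$ be a smooth maximally degenerate metric on $S^n$, $n\ge3$, with a nonzero Killing field.*

*(a) If $n\le6$, then $g$ has constant curvature $1$.*

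*(b) If $n$ is odd, then $\lambda_k=k(k+n-1)$ for all $k$.*

No analyticity, curvature bound or closeness to the round metric is assumed, and the Killing field is arbitrary. The theorem follows from a statement about all Zoll manifolds, in which an asymptotic formula for the eigenvalues becomes exact.

**Theorem 1.2.** *Let $(M,g)$ be a Zoll manifold with period $2\pi$ that has a nonzero Killing field. Suppose that for some $\rho\in\mathbb R$*

$$
\sqrt{\lambda_k}=k+\rho+o(1),\qquad k\to\infty. \tag{1-1}
$$

*Then there is a constant $c$ such that $\lambda_k=(k+\rho)^2+c$ for all large $k$. Moreover, every $\lambda_k$ is of the form $(l+\rho)^2+c$ with $l\in\mathbb Z$.*

The proof studies the heat trace twisted by a circle of isometries. As $t\to0$, its coefficients are rational functions on the circle, by a theorem of Donnelly. The characters of high eigenspaces are governed by a second rational function. Comparing the two shows that the eigenvalues are integral algebraic functions of the index, and their asymptotics then force them to be quadratic. We prove Theorem 1.2 in Sect. 5 and Theorem 1.1 in Sect. 6.

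These results do not solve Yau's problem in full. They say nothing about metrics with finite isometry group, and for $n\ge7$ we do not prove roundness. For odd $n\ge7$, part (b) reduces the case with a Killing field to the question whether $S^n$ is determined by its spectrum.

## 2. Characters of the eigenspaces

We use two facts about a Zoll manifold with period $2\pi$, due to Weinstein [W2] and Colin de Verdière [CdV]. All pseudodifferential operators below are classical.

First, there are a number $\alpha$ and a self-adjoint operator $A$ commuting with $\Delta$, such that $A-\sqrt\Delta$ is pseudodifferential of order $-1$ and the spectrum of $A$ lies in $\alpha+\mathbb Z$. The eigenspace $C_l$ of $A$ with eigenvalue $l+\alpha$ is called the $l$-th cluster.

Second, if $B$ has order $0$, has principal symbol $\sigma_B$, and commutes with $A$, then

$$
\operatorname{tr}(B|C_l)=\frac{l^{n-1}}{(2\pi)^{n}}\int_{S^*M}\sigma_B+o(l^{n-1}),\qquad l\to\infty. \tag{2-1}
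$$

From now until the end of Sect. 5 we make the assumptions of Theorem 1.2. By (1-1), $A$ acts on $E_k$ as $k+\rho$ when $k$ is large. After changing $A$ on a finite dimensional space, we may assume that this holds for all $k$. Thus $\mathcal N=A-\rho$ is a pseudodifferential operator with principal symbol $|\xi|$, and it acts on $E_k$ as $k$. By (2-1), $\dim E_k=O(k^{n-1})$.

**Proposition 2.1.** *There are real numbers $c,c_1,c_2,\dots$ such that $\nu_k:=\lambda_k-c$ has the asymptotic expansion*

$$
\nu_k\sim(k+\rho)^2+\sum_{\gamma\ge1}c_\gamma k^{-\gamma}. \tag{2-2}
$$

*Proof.* Suppose that a self-adjoint operator $B$ of order $0$ acts on each $E_k$ as a scalar $b_k$. Apply (2-1) to $I$, $B$ and $B^2$. We find that $b_k$ tends to the mean of $\sigma_B$ and $b_k^2$ tends to the mean of $\sigma_B^2$. Hence $\sigma_B$ is a constant $b$. The operator $(B-b)(\mathcal N+1)$ is then of the same kind as $B$. Start with $B=\Delta-A^2$ and iterate. ∎

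The closure of the flow of the Killing field is a torus of isometries. Fix a circle $S^1$ in this torus. Let $U_z$, $z\in S^1\subset\mathbb C$, denote its action on functions, and let $E_{k,m}\subset E_k$ be the subspace on which $U_z=z^m$. Put

$$
\mu_{k,m}=\dim E_{k,m},\qquad \chi_k(z)=\sum_m\mu_{k,m}z^m .
$$

Complex conjugation shows that $\mu_{k,m}=\mu_{k,-m}$.

The next proposition is an equivariant form of Colin de Verdière's theorem that the dimensions of high clusters are given by a polynomial; see also [BG]. As in his theorem, integrality turns an asymptotic statement into an exact one.

**Proposition 2.2.** *There are integers $L\ge1$ and $p_1,\dots,p_q$ such that*

$$
\prod_{i=1}^q(1-w^Lz^{p_i})^n\cdot\sum_{k\ge0}\chi_k(z)w^k
$$

*is a Laurent polynomial in $w$ and $z$.*

*Proof.* The operators $e^{is\mathcal N}U_z$ give an action of a two dimensional torus. By Egorov's theorem this torus acts on pseudodifferential operators by conjugation. On principal symbols, the first circle acts by the geodesic flow.

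Finite sums of smooth weight vectors are dense in $C(S^*M)$, and the geodesic flow has no fixed points. So at each point of $S^*M$ some weight vector with nonzero first weight does not vanish. Taking complex conjugates and powers, and using compactness, we find smooth functions $b_1,\dots,b_q$ without common zeros, of weights $(L,p_i)$ with the same $L\ge1$. After division by an invariant function, $\sum|b_i|^2=1$. Quantize $b_i$ and take the component of weight $(L,p_i)$. This gives operators $B_i$ of order $0$, with principal symbols $b_i$, such that

$$
B_iE_{k,m}\subset E_{k+L,\,m+p_i}.
$$

For a torus invariant pseudodifferential operator $C$, define the formal series

$$
G_C=\sum_{k,m}\operatorname{tr}(C|E_{k,m})\,w^kz^m .
$$

By cyclicity of the trace, $G_{B_iB_i^*C}=w^Lz^{p_i}G_{B_i^*CB_i}$. Therefore

$$
(1-w^Lz^{p_i})\,G_{B_iB_i^*C}=w^Lz^{p_i}\,G_{B_i^*CB_i-B_iB_i^*C}.
$$

If $C$ has order $r$, the operator on the right is invariant and has order $r-1$. The same is true of $C-\sum B_iB_i^*C$. Put $P=\prod(1-w^Lz^{p_i})$. It follows that $PG_C$ is a finite combination, with Laurent polynomial coefficients, of series $G_{C'}$ with $C'$ invariant of order $r-1$.

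Starting from $C=I$ and repeating $n$ times, we express $P^nG_I$ through operators of order $-n$. Since $\dim E_k=O(k^{n-1})$, the coefficient of $w^kz^m$ in $P^nG_I$ is $O(1/k)$, uniformly in $m$. This coefficient is an integer, so it vanishes for large $k$. ∎

A function on the integers is a *quasi-polynomial of period $L$* if it is a polynomial on each residue class modulo $L$. Let $\mathcal P$ be the set of distinct values of the $p_i$. Partial fractions in the variable $w^L$ give the following.

**Corollary 2.3.** *There are $k_1$ and a polynomial $Q(z)$, all of whose zeros are roots of unity, such that*

$$
\chi_k(z)=\frac1{Q(z)}\sum_{p\in\mathcal P}R_p(k,z)\,z^{p\lfloor k/L\rfloor},\qquad k\ge k_1. \tag{2-3}
$$

*Here each $R_p$ is a Laurent polynomial in $z$ whose coefficients are quasi-polynomials in $k$ of period $L$.*

For $k\ge k_1$ write

$$
Q\chi_k=\chi_k^++\chi_k^0+\chi_k^-,
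$$

collecting the terms of (2-3) with $p>0$, $p=0$ and $p<0$. The exponents occurring in $\chi_k^0$ are bounded independently of $k$. Those in $\chi_k^\pm$ tend to $\pm\infty$ linearly in $k$.

## 3. Asymptotics at $t=0$

Consider the twisted heat trace

$$
Z(t,z)=\sum_{k\ge0}\chi_k(z)e^{-t\nu_k},\qquad t>0,\quad z\in S^1 .
$$

Let $F\subset M$ be the set fixed by the whole circle. Let $\Xi\subset S^1$ consist of those $z$ whose fixed set is larger than $F$. Only finitely many isotropy groups occur, so $\Xi$ is a finite set of roots of unity.

**Proposition 3.1.** *Locally uniformly on $S^1\setminus\Xi$,*

$$
Z(t,z)\sim\sum_{j\in\frac12\mathbb Z,\ j\ge-n/2}a_j(z)\,t^j,\qquad t\to0 .
$$

*Each $a_j$ is a rational function, has poles only in $\Xi$, and vanishes at $z=\infty$.*

*Proof.* We use Donnelly's theorem [Do]. Let an isometry have fixed components $F_i$ of dimensions $d_i$, let $T$ be its action on the normal bundle, and put $B=(I-T)^{-1}$. Then the heat trace twisted by this isometry has the expansion

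$$
\sum_i(4\pi t)^{-d_i/2}\sum_{j\ge0}t^j\int_{F_i}|\det B|\;P_j ,
$$

where $P_j$ is a universal polynomial in the components of $B$, the curvature tensor, and its covariant derivatives.

The expansion comes from applying Laplace's method to the integral of the heat kernel over the graph of the isometry. For $z\notin\Xi$, the phases form a smooth family with the same nondegenerate critical manifold $F$. So the expansion is locally uniform in $z$.

The complexified normal bundle of $F_i$ splits into weight bundles, with nonzero weights occurring in pairs $\pm v$. On these bundles $B$ acts as $(1-z^{\pm v})^{-1}$, which is bounded as $z\to\infty$. On the unit circle, $|\det B|$ is the nonempty product of the factors $(1-z^v)^{-1}(1-z^{-v})^{-1}$. This rational function vanishes at $\infty$. All the poles lie in $\Xi$. Multiplication by $e^{ct}$ preserves these properties. If $F$ is empty, all $a_j$ are zero. ∎

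We write $[z^m]f$ for the coefficient of $z^m$ in $f$.

**Proposition 3.2.** *There are $m_*$ and $L'$ with the following property. For every integer $j\ge0$, the finite sum*

$$
\sum_{k\ge k_1}\bigl([z^m]\chi_k^+\bigr)\,\nu_k^{\,j} \tag{3-1}
$$

*is a quasi-polynomial of period $L'$ in $m$, for $m\ge m_*$.*

*Proof.* Put

$$
Z^\pm=\sum_{k\ge k_1}\chi_k^\pm e^{-t\nu_k},\qquad Z^0=QZ-Z^+-Z^- .
$$

The coefficient of $z^m$ in $Z^\pm$ involves only indices $k=O(1+|m|)$, with polynomially bounded weights. So $Z^\pm$ are smooth functions of $t\ge0$ with values in distributions on the circle.

The function $Z^0(t,\cdot)$ is a Laurent polynomial with exponents in a fixed interval $[-C,C]$. Such a polynomial is determined by its pairings with finitely many fixed test functions supported in $S^1\setminus\Xi$. By Proposition 3.1, $Z^0$ therefore has an asymptotic expansion in powers of $t^{1/2}$. The coefficient $h_j$ of $t^j$ is again a Laurent polynomial with exponents in $[-C,C]$. Comparing the coefficients of $t^j$ gives

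$$
\frac{(-1)^j}{j!}\sum_{k\ge k_1}(\chi_k^++\chi_k^-)\,\nu_k^{\,j}+h_j=Qa_j\qquad\text{on }S^1\setminus\Xi . \tag{3-2}
$$

The left side is a distribution on the whole circle.

Choose $L'$ so that $z^{L'}=1$ on $\Xi$. The Taylor series of $Qa_j$ at $0$ also defines a distribution on the circle, equal to $Qa_j$ off $\Xi$. Since $a_j(\infty)=0$, the polynomial part of $Qa_j$ has degree less than $\deg Q$. Hence the Taylor coefficients form a quasi-polynomial of period $L'$ for $m\ge\deg Q$.

This distribution differs from the left side of (3-2) by a distribution supported in $\Xi$. The Fourier coefficients of the difference form a quasi-polynomial of period $L'$ on all of $\mathbb Z$. Finally, $h_j$ and the $\chi_k^-$ do not contribute to $[z^m]$ once $m$ exceeds a bound independent of $j$. ∎

## 4. Asymptotics at infinity

We now let $m\to\infty$ in (3-1). The information obtained in Sect. 3 is used through the following algebraic statement.

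**Proposition 4.1.** *Let $m$ run through the large members of an arithmetic progression. Let*

$$
\kappa_s(m)=\alpha_sm+\beta_s,\qquad \alpha_s>0,\quad s=1,\dots,S,
$$

*be distinct affine functions, integer valued on the progression, and let $u_s$ be nonzero polynomials. Suppose that for every $j\ge0$ there is a polynomial $q_j$ with*

$$
\sum_{s=1}^Su_s(m)\,\nu_{\kappa_s(m)}^{\,j}=q_j(m). \tag{4-1}
$$

*Then $\nu_{\kappa_s(m)}=(\kappa_s(m)+\rho)^2$ for all $s$ and all large $m$ in the progression.*

*Proof.* Put $x_s(m)=\nu_{\kappa_s(m)}$. By (2-2), $x_s(m)$ has an asymptotic expansion $\xi_s$ in the field $\mathbb C((1/m))$ of formal Laurent series. For $s\ne s'$ the difference $\xi_s-\xi_{s'}$ has degree at least $1$.

By (4-1),

$$
\det(q_{i+j})_{0\le i,j<S}=\prod_su_s\prod_{s<s'}(x_s-x_{s'})^2,
$$

which is nonzero for large $m$. Write $\prod_s(T-x_s(m))=\sum f_iT^i$. The coefficients satisfy $\sum_if_iq_{i+j}=0$ and $f_S=1$. Hence they are rational functions of $m$.

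It follows that the $\xi_s$ are the roots of a polynomial over $\mathbb C(m)$. In particular they converge for large $m$. The roots are separated and $x_s(m)-\xi_s(m)\to0$, so $x_s(m)=\xi_s(m)$ for large $m$.

Next we show that each $\xi_s$ is integral over $\mathbb C[m]$. Write

$$
g_s(T)=\prod_{s'\ne s}(T-\xi_{s'})=\sum_ig_{s,i}T^i .
$$

Then (4-1) gives

$$
u_s\,g_s(\xi_s)\,\xi_s^{\,j}=\sum_{i=0}^{S-1}g_{s,i}\,q_{i+j},\qquad j\ge0 .
$$

So all powers of $\xi_s$ lie in one finitely generated $\mathbb C[m]$-module, which proves integrality.

The monic minimal polynomial of $\xi_1$ over $\mathbb C(m)$ thus has polynomial coefficients. Its roots are the $\xi_s$ with $s$ in some nonempty set $O$. Hence

$$
\sum_{s\in O}\bigl(\xi_s-(\kappa_s+\rho)^2\bigr)
$$

is a polynomial in $m$. It tends to $0$ at infinity, so it vanishes.

If some coefficient in (2-2) were nonzero, take the first one, $c_\gamma$. The leading term of the last sum would be

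$$
c_\gamma\,m^{-\gamma}\sum_{s\in O}\alpha_s^{-\gamma},
$$

which is nonzero because all $\alpha_s$ are positive. Thus every $c_\gamma$ vanishes, and $\xi_s=(\kappa_s+\rho)^2$ for all $s$. ∎

**Theorem 4.2.** *For all large $k$ we have $\nu_k=(k+\rho)^2$.*

*Proof.* Fix a residue class of $m$ modulo a common multiple of $L'$ and the numbers $Lp$, where $p\in\mathcal P$, $p>0$. A monomial $z^i$ of $R_p$ contributes to $[z^m]\chi_k^+$ only when $p$ divides $m-i$ and

$$
k=r+L(m-i)/p\qquad\text{for some }0\le r<L .
$$

Its contribution is then a polynomial in $m$. Combine terms with the same affine function and discard those with zero coefficient. By Proposition 3.2, the sum (3-1) takes the form (4-1), unless no term remains.

There are finitely many residue classes. By Proposition 4.1, the theorem therefore holds for every large $k$ such that $\chi_k^+\ne0$.

It remains to see that $\chi_k^+\ne0$ for all large $k$. Let $X$ generate the circle action. Applying (2-1) to $-X^2(\mathcal N+1)^{-2}$ gives

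$$
\sum_mm^2\mu_{k,m}\sim Ck^{n+1},\qquad C>0 .
$$

Since $\mu_{k,m}=\mu_{k,-m}$, the largest exponent in $\chi_k$ tends to infinity. So does the largest exponent in $Q\chi_k$. For large $k$ it cannot come from $\chi_k^0$ or $\chi_k^-$. ∎

## 5. Low eigenvalues and the proof of Theorem 1.2

Increase $k_1$ so that $k_1+\rho>0$ and $\nu_k=(k+\rho)^2$ for $k\ge k_1$. To control the remaining eigenvalues, we pass from the heat trace to the wave trace.

Let $f(k)$ be a finite sum of terms $\pi(k)\omega^k$, with $\pi$ a polynomial and $|\omega|=1$. The series

$$
H_f(\sigma)=\sum_{k\ge k_1}f(k)e^{-\sigma(k+\rho)},\qquad \operatorname{Re}\sigma>0,
$$

equals $e^{-\sigma\rho}$ times a rational function of $e^{-\sigma}$. Using its meromorphic continuation, put

$$
\Phi_f(s)=\tfrac12\bigl(H_f(is)+H_f(-is)\bigr).
$$

**Proposition 5.1.** *For an integer $j\ge0$, the coefficient of $s^{2j}$ in the Laurent series of $\Phi_f$ at $0$ equals $j!/(2j)!$ times the coefficient of $t^j$ in the expansion of*

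$$
\sum_{k\ge k_1}f(k)e^{-t(k+\rho)^2},\qquad t\to0 .
$$

*Proof.* The function $\zeta_f(u)=\sum_{k\ge k_1}f(k)(k+\rho)^{-u}$ is a combination of Hurwitz and Lerch zeta functions. It continues meromorphically, with poles only at positive integers. By Mellin inversion, the two coefficients are $(-1)^j\zeta_f(-2j)/(2j)!$ and $(-1)^j\zeta_f(-2j)/j!$. ∎

*Proof of Theorem 1.2.* The first assertion is Theorem 4.2. For the second, take $z\in S^1$ that is not a root of unity, and set

$$
W(s,z)=\sum_{k<k_1}\chi_k(z)\cos(s\sqrt{\nu_k})+\sum_{p\in\mathcal P}\Phi_p(s,z).
$$

Here $\Phi_p$ is $\Phi_f$ for the sequence $f(k)=Q(z)^{-1}R_p(k,z)z^{p\lfloor k/L\rfloor}$. The cosines do not depend on the choice of square root.

The relation in Proposition 5.1 also holds between $\cos(s\sqrt\nu)$ and $e^{-t\nu}$. Hence

$$
[s^{2j}]\,W(s,z)=\frac{j!}{(2j)!}\,a_j(z),\qquad j=0,1,2,\dots \tag{5-1}
$$

Both sides are rational in $z$, so (5-1) is an identity of rational functions.

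We expand $W$ in a Laurent series at $z=\infty$. For $p\ne0$, the denominators in $\Phi_p$ are powers of $z$, $Q(z)$ and $1-e^{\pm isL}z^p$. They do not vanish when $|s|\le1$ and $|z|$ is large. The term with $p=0$ is a finite sum of products of a rational function of $z$ and a meromorphic function of $s$. Thus expansion at $z=\infty$ commutes with expansion at $s=0$.

The coefficient of $z^m$ is an even meromorphic function of the form

$$
W_m(s)=\sum_{k<k_1}\mu_{k,m}\cos(s\sqrt{\nu_k})+e^{is\rho}r_1(e^{is})+e^{-is\rho}r_2(e^{is}), \tag{5-2}
$$

with $r_1,r_2$ rational. Now let $m\ge0$. Since $a_j(\infty)=0$, formula (5-1) shows that the Laurent series of $W_m$ at $0$ contains only negative powers of $s$. So $W_m$ is a polynomial in $1/s$ without constant term.

Apply the operator

$$
\mathcal Df(s)=f(s+2\pi)+f(s-2\pi)-2\cos(2\pi\rho)f(s).
$$

It annihilates the last two terms of (5-2), and we obtain

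$$
\mathcal DW_m(s)=2\sum_{k<k_1}\mu_{k,m}\bigl(\cos(2\pi\sqrt{\nu_k})-\cos(2\pi\rho)\bigr)\cos(s\sqrt{\nu_k}).
$$

The left side is rational and vanishes at infinity, while the right side is entire. Both are therefore zero.

The $\nu_k$ are distinct, so the functions $\cos(s\sqrt{\nu_k})$ are linearly independent. For each $k$ there is an $m\ge0$ with $\mu_{k,m}>0$. Hence $\cos(2\pi\sqrt{\nu_k})=\cos(2\pi\rho)$ for all $k<k_1$. This says that $\nu_k=(l+\rho)^2$ for some integer $l$. ∎

## 6. Heat invariants and the proof of Theorem 1.1

Let $S$, $\operatorname{Ric}^\circ$ and $\mathcal W$ denote the scalar curvature, the traceless Ricci tensor and the Weyl tensor. Write $\langle\cdot\rangle$ for the mean over $M$. Recall from [BGM] that

$$
\operatorname{tr}e^{-t\Delta}\sim\frac{\operatorname{Vol}M}{(4\pi t)^{n/2}}\,(1+A_1t+A_2t^2+\dots), \tag{6-1}
$$

where $A_1=\langle S\rangle/6$ and $A_2=\langle5S^2-2|\operatorname{Ric}|^2+2|\operatorname{Rm}|^2\rangle/360$.

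Following [Ta], decompose the curvature tensor into its irreducible parts. For $n\ge3$ this gives

$$
A_2-\Bigl(\frac12-\eta\Bigr)A_1^2=\frac1{360}\Bigl\langle2|\mathcal W|^2+\frac{2(6-n)}{n-2}|\operatorname{Ric}^\circ|^2+(5-10\eta)(S-\langle S\rangle)^2\Bigr\rangle, \tag{6-2}
$$

where

$$
\eta=\frac{n-3}{5n(n-1)},\qquad 0\le\eta<\frac12 .
$$

**Proposition 6.1.** *A maximally degenerate metric on $S^n$, $n\ge3$, has the volume of the unit sphere and satisfies (1-1) with $\rho=(n-1)/2$.*

*Proof.* A Zoll metric on $S^n$ with period $2\pi$ has the standard volume, by theorems of Weinstein [W1] for even $n$ and Yang [Yg] for odd $n$. So (2-1) gives $\dim C_l\sim m_l$, and Weyl's law gives $\sqrt{\lambda_k}\sim k$.

For large $k$, the space $E_k$ lies in a single cluster $C_l$, since $A-\sqrt\Delta$ has order $-1$. Here $l\sim k$, so $\dim E_k\sim\dim C_l$. It follows that each high cluster is exactly one eigenspace. Thus (1-1) holds for some $\rho$, and $\lambda_k=(k+\rho)^2+O(1)$.

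Now

$$
m_k=\frac2{(n-1)!}\Bigl(k+\frac{n-1}2\Bigr)^{n-1}+O(k^{n-3}).
$$

Therefore the coefficient of $t^{(1-n)/2}$ in $\sum m_ke^{-t\lambda_k}$ is a nonzero multiple of $\rho-(n-1)/2$. No such power occurs in (6-1). ∎

*Proof of Theorem 1.1.* By Proposition 6.1 we may apply Theorem 1.2 with $\rho=(n-1)/2$. Since $2\rho$ is an integer, we can write

$$
\lambda_k=N_k^2+c,\qquad N_k\in\rho+\mathbb Z,\quad N_k\ge0 .
$$

The $N_k$ increase strictly, and $N_k=k+\rho$ for large $k$. Hence $N_0\le\rho$. From $\lambda_0=0$ we get $c=-N_0^2$. With $b=\rho^2-N_0^2$, this gives

$$
\lambda_k=k(k+n-1)+b\quad\text{for large }k,\qquad 0\le b\le\frac{(n-1)^2}4 . \tag{6-3}
$$

Let $\Theta(t)$ be the heat trace of the unit sphere. By (6-3),

$$
\operatorname{tr}e^{-t\Delta}=e^{-bt}\Theta(t)+E(t),\qquad E(t)=\sum_km_k\bigl(e^{-t\lambda_k}-e^{-t(k(k+n-1)+b)}\bigr). \tag{6-4}
$$

The last sum is finite, so $E$ is entire, and $E(0)=0$.

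Suppose that $n$ is odd. The expansions of $\operatorname{tr}e^{-t\Delta}$ and $e^{-bt}\Theta$ contain no integer powers of $t$. So the Taylor series of $E$ vanishes, and $E\equiv0$. Comparing the smallest exponents in (6-4) gives $b=0$. The two heat traces then agree, which proves (b).

Now suppose that $3\le n\le6$. Let $A_1^0=n(n-1)/6$ and $A_2^0$ be the invariants of the unit sphere. Since $t^{n/2}E(t)=o(t^2)$, formula (6-4) yields

$$
A_1=A_1^0-b,\qquad A_2-\tfrac12A_1^2=A_2^0-\tfrac12(A_1^0)^2=-\eta\,(A_1^0)^2 .
$$

The last equality is (6-2) for the unit sphere. So the left side of (6-2) for $g$ equals

$$
\eta\bigl(A_1^2-(A_1^0)^2\bigr)=-\eta\,b\,(2A_1^0-b).
$$

By (6-3) we have $0\le b<2A_1^0$, so this number is not positive. Every term on the right side of (6-2) is nonnegative, and hence every term vanishes.

Thus $\mathcal W=0$ and $S$ is constant. If $n\le5$, then also $\operatorname{Ric}^\circ=0$, and $g$ has constant curvature. If $n=6$, then $g$ is conformally flat, so by Kuiper's theorem [Ku] it is conformal to a round metric. Its scalar curvature is constant, so it is round by Obata's theorem [Ob]. In either case the volume is that of the unit sphere, and the curvature equals $1$. This proves (a). ∎
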